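# Vertex Algebras in Higher Dimensions and Quantum Field Theory with Indefinite Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Nikolov's correspondence between vertex algebras in higher dimensions and axiomatic quantum field theory (QFT) to theories with neither positivity nor conformal invariance. A Wightman functional obeying the Huygens principle can be realized in a Krein space if and only if it comes from a vertex algebra with a tempered vacuum functional. Under global conformal invariance (GCI), the conformal group can be represented there by bounded operators if and only if the twist is bounded below. In every dimension $D\ge2$ we exhibit a GCI functional of positive energy that comes from no vertex algebra.

## 1. Introduction and Notations

The Wightman axioms require a positive scalar product on the space of states. Local gauge fields and many conformal models violate this requirement. The standard substitute, due to Morchio and Strocchi [MS], is that the states form a Krein space. Such a space exists exactly when the Wightman functions are majorized by Hilbert seminorms. This *Hilbert space structure condition* is an additional axiom, for which sufficient criteria were given in [AGW, Ho].

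Nikolov and Todorov showed that GCI implies the Huygens principle and the rationality of the Wightman functions [NT]. Nikolov then introduced vertex algebras in $D$ dimensions. He put the conformal ones with a positive Hermitian form in one-to-one correspondence with GCI Wightman theories [N, Theorems 9.2 and 9.3]. In his proof, positivity bounds the orders of the poles and produces the completion of the space of states.

There is good reason to remove positivity. In four dimensions the results on positive GCI theories point to free fields [NRT, St], whereas Costello's twistorial theories [Co] have interactions and rational correlation functions but are not unitary. For chiral theories on the circle, the unitary correspondence was treated in [RTT] and extended to the non-unitary case by Carpi, Raymond, Tanimoto and Tener [CRTT]. The states in [CRTT] form a locally convex space, and no Hilbert topology enters that equivalence.

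We prove the following for every $D\ge2$.

1. For a translation invariant Wightman functional obeying the Huygens principle, the Hilbert space structure condition is *equivalent* to the existence of a tempered vertex algebra (Theorem 2.1). Positivity, conformal invariance and Lorentz invariance are not assumed.
2. Every normalized conformal vertex algebra with Hermitian structure, of countable dimension and any signature, defines a GCI QFT in a Krein space (Theorem 6.1).
3. The unitary representation of the conformal group found in [N] survives as a representation by bounded operators exactly when the twist is bounded below (Theorem 7.1).
4. The equivalence of [CRTT] fails for $D\ge2$ unless a further condition is imposed (Example 8.1). By the first result, the missing condition is the existence of a Krein space.

Several tools are borrowed. The pole bound in Sect. 4 adapts [NT, Theorem 4.1]. Representing states by their correlation functions is a familiar device [GG]. The passage from a Hilbert majorant to a Krein space is standard [MS], as is the description of Krein spaces by Hermitian kernels [CG]. Weighted $L^2$ spaces on a group are standard for representations of moderate growth [BK]. The new ingredients are the kernel estimates (5.4) and (7.4), in which one exponent is independent of the number of spectator fields.

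Sect. 2 contains the definitions and the main theorem. Its algebraic part is proved in Sect. 3 and its analytic part in Sects. 4 and 5. Conformal symmetry is the subject of Sects. 6 and 7, and Sect. 8 gives examples.

### Notations

Let $M=\mathbb R^D$, $D\ge2$, with $x^2=x\cdot x=-(x^0)^2+(x^1)^2+\dots+(x^{D-1})^2$. We write $|x|$ for the Euclidean norm, $x_{ij}=x_i-x_j$ and $e=(1,0,\dots,0)$. The open forward cone is $V_+$ and the forward tube is $\mathfrak T=M+iV_+$. Recall that $\zeta^2\ne0$ on $\mathfrak T$. For $\zeta\in\mathfrak T^n$ put
$$\tau(\zeta)=1+|\zeta|+\operatorname{dist}(\zeta,\partial\mathfrak T^n)^{-1},$$
with $\tau=1$ if $n=0$. A function on $\mathfrak T^n$ has *moderate growth* if it is $O(\tau^s)$ for some $s$.

Vertex algebras are those of [N, Definition 2.1], written in the variable $x$ through $z=(x^1,\dots,x^{D-1},ix^0)$. Thus $V$ is a superspace with a vacuum $\mathbf 1$, translation operators $T_\mu$ and translation covariant fields $Y(a,x)$. They satisfy $Y(a,x)b\in V[[x]][1/x^2]$, $Y(a,x)\mathbf 1=e^{x\cdot T}a$ and
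$$(x_{12}^2)^N[Y(a,x_1),Y(b,x_2)]=0\qquad(N\gg0).$$
The parity of $a$ is $p_a$. We use three results of [N].

- **(F1)** (Theorem 2.1 and Sect. 3.) If $c$ is a mode of $Y(a,x)$ applied to $a'$, there are a polynomial $P$ and an integer $N$ such that, for all $b$,
$$Y(c,x)b=P(\partial_x)\big[((x-x')^2)^NY(a,x)Y(a',x')b\big]\big|_{x'=x}.$$
A field local to $Y(a,x)$ and $Y(a',x)$ is local to $Y(c,x)$.
- **(F2)** (Theorem 3.1.) A field that is local to all $Y(a,x)$ and annihilates $\mathbf 1$ is zero.
- **(F3)** (Theorem 4.1.) Suppose mutually local, translation covariant fields map a translation invariant vector $\mathbf 1$ to power series and generate the space from it. Then they extend uniquely to a vertex algebra structure.

Let $r$ be a rational function of $x$ and possibly of other variables. Its **degree** $\deg_xr$ is the least $d$ such that $r(x+t\nu)=O(t^d)$ as $t\to\infty$, for every real null vector $\nu\neq0$ and generic values of the variables. Multiplication by $(x-y)^2$ raises the degree by exactly one. Differentiation in any variable does not raise it.

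**Lemma 1.1.** *A polynomial $P$ with $\deg_xP\le d$ is a polynomial of ordinary degree at most $d$ in the $D+1$ quantities $x^\mu,x^2$.*

*Proof.* Repeated division by $x^2$ gives $P=\sum(x^2)^kh_{kl}(x)$, where $h_{kl}$ is homogeneous of degree $l$ and at most linear in $x^0$. A nonzero $h_{kl}$ cannot vanish on both halves of the light cone. Let $d'$ be the largest $k+l$ that occurs. The coefficient of $t^{d'}$ in $P(x+t\nu)$ is $\sum_{k+l=d'}(2x\cdot\nu)^kh_{kl}(\nu)$. This is nonzero for suitable $x$ and $\nu$, so $d'\le d$. ∎

## 2. Huygens Functionals and Tempered Vertex Algebras

Fields are labelled by a superspace $F$ of at most countable dimension with an even antilinear involution $a\mapsto a^+$. Then $\theta a=i^{p_a}a^+$ is also an antilinear involution. We fix finite dimensional, graded, $\theta$-stable subspaces $F^{(1)}\subset F^{(2)}\subset\cdots$ with union $F$.

**Definition 2.1.** A **Huygens functional** $W$ consists of $W_0=1$ and tempered distributions $W_n(a_1,x_1;\dots;a_n,x_n)$ that are even and multilinear in $a_i\in F$. They obey translation invariance, the spectral condition and Hermiticity. They also obey the Huygens principle: on the set $x_{k,k+1}^2\ne0$, exchanging the arguments $k$ and $k+1$ multiplies $W_n$ by $(-1)^{p_{a_k}p_{a_{k+1}}}$. We assume that no $a\ne0$ makes all $W_n(\dots;a,x)$ vanish.

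By [NT, Theorem 3.1 and Remark 3.2], translation invariance, the spectral condition and the Huygens principle are together equivalent to the following. Each $W_n$ is the boundary value, from $\operatorname{Im}(x_{k+1}-x_k)\in V_+$, of a translation invariant, $\mathbb Z_2$-symmetric rational function $R_n$ with poles only on the quadrics $x_{ij}^2=0$. In view of the $\mathbb Z_2$-symmetry, Hermiticity then reads
$$\overline{R}_n(a_1,x_1;\dots;a_n,x_n)=R_n(\theta a_1,x_1;\dots;\theta a_n,x_n),$$
where the bar conjugates coefficients.

**Definition 2.2.** A *Krein space* is a Hilbert space $\mathcal K$ with a form $\langle u|v\rangle=(u,Jv)$, where $J=J^*=J^{-1}$. A **Krein realization** of $W$ is a family of $\mathcal K$-valued tempered distributions $\Phi_n(a_1,x_1;\dots;a_n,x_n)$, $n\ge0$, multilinear in the $a_i$, whose values span a dense subspace $\mathcal D$ and satisfy
$$\langle\Phi_m(b_1,y_1;\dots;b_m,y_m)|\Phi_n(a_1,x_1;\dots;a_n,x_n)\rangle=W_{m+n}(b_m^+,y_m;\dots;b_1^+,y_1;a_1,x_1;\dots;a_n,x_n).$$

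A linear combination of smeared $\Phi_n$'s vanishes exactly when it is orthogonal to $\mathcal D$. Hence the fields $\phi(a,x)\Phi_n(\dots)=\Phi_{n+1}(a,x;\dots)$ and the translations are well defined on $\mathcal D$. This is a QFT in the sense of [MS], with vacuum $\Phi_0$. We identify two such theories when their Wightman functions agree.

**Definition 2.3.** A **tempered vertex algebra** is a vertex algebra $V$ with an even antilinear involutive automorphism $\theta$ (the $x^\mu$ being treated as real) and an even linear functional $\varepsilon$. We require $\varepsilon(\mathbf 1)=1$, $\varepsilon T_\mu=0$, $\varepsilon\theta=\bar\varepsilon$, and:

- **(T1)** $\ker\varepsilon$ contains no nonzero subspace invariant under all the fields.
- **(T2)** For each $a\in V$ there is $d(a)$ such that, for all $b\in V$, the series $\varepsilon(Y(a,x)b)$ lies in $\mathbb C[x,1/x^2]$ and has degree at most $d(a)$.

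**Theorem 2.1.** *The following conditions on a Huygens functional $W$ are equivalent.*

*(a) $W$ has a Krein realization.*

*(b) There are integers $N(a,b),d(a)\ge0$ such that, for all $n$ and all arguments,*
$$R_n\text{ has a pole of order at most }N(a_i,a_j)\text{ on }x_{ij}^2=0,\tag{2.1}$$
$$\deg_{x_i}R_n\le d(a_i).\tag{2.2}$$

*(c) There is a tempered vertex algebra $V$, generated by $F\subset V$, such that $\varepsilon(Y(a_1,x_1)\cdots Y(a_n,x_n)\mathbf 1)$ is the expansion of $R_n$.*

*The algebra $V$ is unique up to isomorphism and embeds densely in every Krein realization. Every tempered vertex algebra generated by $F$ arises in this way.*

Here the inclusion $F\subset V$ respects parity and $\theta$, and "expansion" means the map $\iota_{x_1,\dots,x_n}$ of [N, Sect. 4]. The theorem is a one-to-one correspondence between Huygens theories in Krein spaces and tempered vertex algebras with a chosen generating space.

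## 3. Reconstruction of the Vertex Algebra

**Lemma 3.1.** *Let $\varepsilon$ be a linear functional on a vertex algebra $V$, let $a_1,\dots,a_n$ satisfy (T2), and let $v\in V$. Then $\varepsilon(Y(a_1,x_1)\cdots Y(a_n,x_n)v)$ is the expansion of a $\mathbb Z_2$-symmetric rational function $v(a_1,x_1;\dots;a_n,x_n)$. Its poles lie on $x_i^2=0$ and $x_{ij}^2=0$, and only on the latter if $v=\mathbf 1$. It obeys (2.1) and (2.2), with $N(a,b)$ the order of locality.*

*Proof.* Multiply the series by $\prod_i(x_i^2)^L\prod_{i<j}(x_{ij}^2)^{N(a_i,a_j)}$. By locality the result is a $\mathbb Z_2$-symmetric power series for $L\gg0$, and for $L=0$ if $v=\mathbf 1$. By (T2), each of its coefficients with respect to $x_2,\dots,x_n$ is a polynomial in $x_1$ of degree at most
$$d(a_1)+L+\sum_{j>1}N(a_1,a_j).$$
By symmetry the analogous statement holds for each variable. Lemma 1.1 now shows that the series is a polynomial, and the claims follow. ∎

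If $V$ is tempered, the functions $R_n=\mathbf 1(a_1,x_1;\dots;a_n,x_n)$ are even, translation invariant and Hermitian. They therefore define a Huygens functional satisfying (b). This proves (c)⇒(b). Together with the injectivity shown at the end of this section, it also proves the last sentence of Theorem 2.1.

*Proof of (b)⇒(c).* Fix a homogeneous basis of $F$ consisting of $\theta$-fixed vectors. Consider families
$$v=\big(v(c_1,w_1;\dots;c_m,w_m)\big)_{m\ge0}$$
of $\mathbb Z_2$-symmetric rational functions, multilinear in $c_i\in F$. Let $\mathcal U$ be the space of those families for which
$$\prod_i(w_i^2)^{L(c_i)}\prod_{i<j}(w_{ij}^2)^{N(c_i,c_j)}\,v$$
is a polynomial for all tuples of basis vectors, for some function $L$ depending on $v$. It is graded by the total parity of the $c_i$. Put $\mathbf 1=(R_m)$ and let $\varepsilon(v)$ be the component $m=0$. Define
$$T_\mu v=-\sum_i\partial_{w_i^\mu}v,\qquad(\theta v)(c_1,w_1;\dots)=\bar v(\theta c_1,w_1;\dots),\tag{3.1}$$
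$$(Y(a,x)v)(c_1,w_1;\dots;c_m,w_m)=v(c_1,w_1;\dots;c_m,w_m;a,x)\qquad(a\in F).\tag{3.2}$$
In (3.2) the negative powers of $(w_i-x)^2$ are expanded in Taylor series at $x=0$.

For a basis vector $a$, the coefficient of $x^\gamma$ in $(x^2)^{L(a)}Y(a,x)v$ has poles on $w_i^2=0$ of order at most $L(c_i)+N(c_i,a)+|\gamma|$. So it lies in $\mathcal U$, and $Y(a,x)$ is a field. Multiplication by $((x-y)^2)^{N(a,b)}$ removes the pole of $v(\dots;a,x;b,y)$ on $(x-y)^2=0$. The order of expansion in $x$ and $y$ then does not matter, and $\mathbb Z_2$-symmetry gives locality. The remaining hypotheses of (F3) follow directly from (3.1) and (3.2).

Hence the subspace $V\subset\mathcal U$ generated from $\mathbf 1$ is a vertex algebra. It contains $F$ through $a\mapsto Y(a,x)\mathbf 1|_{x=0}$. We have $\theta\mathbf 1=\mathbf 1$ and $\theta Y(a,x)\theta=Y(\theta a,x)$ for $a\in F$, so $\theta$ is an automorphism by the uniqueness in (F3). By construction, $\varepsilon(Y(c_1,w_1)\cdots Y(c_m,w_m)v)$ is the expansion of $v(c_1,w_1;\dots;c_m,w_m)$. This gives (T1) and the required correlation functions.

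To verify (T2) we introduce notation that will also be used later. For a pair $A=(k,n)$ put
$$E_A=(F^{(k)})^{\otimes n},\qquad\rho_A(y)=\prod_{1\le i<j\le n}(y_{ij}^2)^{N_k},$$
where $N_k$ is a common pole bound on $F^{(k)}$. For $a=a_1\otimes\dots\otimes a_n\in E_A$ consider the power series
$$\Psi(a,y)=\rho_A(y)\,Y(a_1,y_1)\cdots Y(a_n,y_n)\mathbf 1\in V[[y_1,\dots,y_n]].$$
As a family, it is the Taylor series at $y=0$ of
$$\rho_A(y)\,R_{m+n}(c_1,w_1;\dots;c_m,w_m;a_1,y_1;\dots;a_n,y_n).\tag{3.3}$$
Since $\rho_A$ is homogeneous, each coefficient of $Y(a_1,y_1)\cdots Y(a_n,y_n)\mathbf 1$ is a finite combination of coefficients of $\Psi$. Thus the coefficients of the series $\Psi$ span $V$.

Take $m=1$ in (3.3). Differentiation in $y$ does not raise the degree in $w_1$, so (2.2) gives (T2) for the elements of $F$. Also $\mathbf 1$ satisfies (T2). Suppose that $a$ and $a'$ satisfy (T2), and let $c$ be as in (F1). Lemma 3.1 with $n=2$ shows that $c$ satisfies (T2) with $d(c)=d(a)+d(a')+2N$. Hence all of $V$ satisfies (T2). ∎

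*Uniqueness.* Let $V'$ be a tempered vertex algebra generated by $F$ with correlation functions $R_n$. Lemma 3.1 assigns a family to each $v\in V'$. This assignment carries the operations of $V'$ to (3.1) and (3.2), so it maps $V'$ onto $V$. Its kernel lies in $\ker\varepsilon$ and is invariant under the generating fields. By (F1) it is invariant under all fields, and by (T1) it is zero. ∎

## 4. Bounds Implied by a Krein Realization

*Proof of (a)⇒(b).* The $\mathcal K$-valued tempered distribution
$$\Phi_2(a,x;b,y)-(-1)^{p_ap_b}\Phi_2(b,y;a,x)$$
has a finite order $k$. It is supported on $q:=(x-y)^2=0$, because $\mathcal D$ is dense. It is therefore annihilated by $q^{k+1}$. So $q^{k+1}$ annihilates the graded commutator of $(a,x)$ and $(b,y)$ in the last two places of every $W_n$.

Consider a real point with $x\ne y$ at which $q$ is the only vanishing interval. Near it, $q$ is a local coordinate and $R_n=q^{-L}r$ with $r$ smooth. If $L\ge1$, the commutator is a nonzero multiple of $r\,\delta^{(L-1)}(q)$. Hence $q^{k+1}r$ is divisible by $q^L$. Such points are Zariski dense in the quadric $q=0$. Together with $\mathbb Z_2$-symmetry, this proves (2.1) with $N(a,b)=k+1$.

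Next, $\|\Phi_1(a^+,f)\|$ is bounded by a single Schwartz norm of $f$. So there is $d$, depending only on $a$, such that for all test functions $f,h$ and all $\nu\in M$,
$$W_{1+m}\big(f(\,\cdot-t\nu)\otimes h\big)=O(t^d)\qquad(t\to+\infty),\tag{4.1}$$
where $a$ is the first argument.

Let $\nu\ne0$ be null and write $R_{1+m}(x+t\nu,y)=t^l\,(r(x,y)+O(t^{-1}))$ with $r\ne0$. The error is locally uniform on the nonempty open set
$$(x-y_j)^2>0,\qquad\nu\cdot(x-y_j)>0,\qquad y_{ij}^2\neq0.$$
On this set no interval vanishes for $t\ge0$, so $W_{1+m}$ agrees there with $R_{1+m}$. Choose $f\otimes h$ with compact support in the set and with $\int r\,(f\otimes h)\ne0$. Then (4.1) gives $l\le d$. By symmetry, this is (2.2). ∎

## 5. Construction of the Krein Space

Assume (b), and enumerate the pairs $A=(k,n)$ by the positive integers. Throughout, $\alpha=(a,\zeta)\in E_A\times\mathfrak T^n$ and $\beta=(b,\eta)\in E_B\times\mathfrak T^m$. We fix a Hilbert norm on each $E_A$. Define the Hermitian kernel
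$$K(\beta,\alpha)=\overline{\rho_B(\eta)}\,\rho_A(\zeta)\,R_{m+n}(b_m^+,\bar\eta_m;\dots;b_1^+,\bar\eta_1;a_1,\zeta_1;\dots;a_n,\zeta_n).\tag{5.1}$$
By (2.1) and (2.2),
$$K(\beta,\alpha)=\frac{P(\bar\eta,\zeta)}{\prod_{i,j}((\zeta_i-\bar\eta_j)^2)^{N}},\qquad\deg_{\zeta_i}K\le d_A.\tag{5.2}$$
Here $P$ is a polynomial and $N$ depends on $A$ and $B$, but $d_A\ge0$ *depends only on $A$*. We prove three lemmas before constructing the realization.

**Lemma 5.1.** *For $\zeta,\eta\in\mathfrak T$,*
$$1+|\zeta|+|\zeta^2|\le C\,\tau(\eta)^4\,|(\zeta-\bar\eta)^2|.\tag{5.3}$$

*Proof.* Put $\xi=\zeta-\bar\eta$ and $\delta=1/\tau(\eta)\le1$. The open ball of radius $\delta$ about $\xi$ lies in $\mathfrak T$. For a unit vector $u\in\mathbb C^D$, the polynomial $s\mapsto(\xi+su)^2$ therefore has no root in $|s|<\delta$.

Its logarithmic derivative at $0$ gives $|\xi\cdot u|\le|\xi^2|/\delta$, and so $|\xi|\le|\xi^2|/\delta$. For $u=e$, the product of the roots gives $|\xi^2|\ge\delta^2$. Thus $1+|\xi|+|\xi^2|\le3\delta^{-2}|\xi^2|$. Finally, $\zeta=\xi+\bar\eta$ gives
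$$1+|\zeta|+|\zeta^2|\le C(1+|\eta|)^2(1+|\xi|+|\xi^2|).\qquad∎$$

By Lemma 1.1, $|P|$ is at most a power of $\tau(\eta)$ times $C|a||b|\prod_i(1+|\zeta_i|+|\zeta_i^2|)^{d_A+mN}$. Applying (5.3) to each factor of the denominator in (5.2), we obtain
$$|K(\beta,\alpha)|\le C_{AB}\,|a||b|\,\tau(\zeta)^{r_A}\,\tau(\eta)^{s_{AB}},\tag{5.4}$$
where $r_A=2nd_A$ is independent of $B$.

**Lemma 5.2.** *Let $\mathcal F$ be a set of kernels $K'(\beta,\alpha)$ that are sesquilinear in $(b,a)$, antiholomorphic in $\eta$ and holomorphic in $\zeta$. Assume that $\mathcal F$ is stable under $K'(\beta,\alpha)\mapsto\overline{K'(\alpha,\beta)}$ and that its members obey a bound (5.4) with common constants.*

*Then there are a Hilbert space $\mathcal X$ and vectors $\delta(\alpha)\in\mathcal X$ with dense span, linear in $a$, holomorphic and of moderate growth in $\zeta$, with the following property. For every $K'\in\mathcal F$, the map $(\delta(\beta),\delta(\alpha))\mapsto K'(\beta,\alpha)$ extends to a sesquilinear form on $\mathcal X$ of norm at most $1$.*

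*Proof.* Choose $l_B\ge r_B$ and $c_B\ge1$ such that $l_B\ge s_{AB}$ and $c_B\ge C_{AB}$ for the finitely many $A\le B$. Use (5.4) for $K'$ when $A\le B$, and for the adjoint kernel when $A>B$. In both cases,
$$|K'(\beta,\alpha)|\le c_Ac_B\,|a||b|\,\tau(\zeta)^{l_A}\tau(\eta)^{l_B}.$$

Let $\mathcal B_A$ be the Hilbert space of holomorphic functions $u:\mathfrak T^n\to E_A^*$ with
$$\|u\|^2=\gamma_A\int_{\mathfrak T^n}|u|^2\,\tau^{-2l_A-2nD-1}<\infty.$$
The function $\tau^{-2nD-1}$ is integrable. So for sufficiently small $\gamma_A>0$, the $(B,A)$ block of each $K'$ lies in the Hilbert tensor product $\overline{\mathcal B}_B\otimes\mathcal B_A$ and has norm at most $2^{-A-B}$. It therefore defines a form of norm at most $1$ on $\mathcal X=\bigoplus_A\mathcal B_A^*$.

Let $\delta(a,\zeta)\in\mathcal B_A^*$ be the evaluation $u\mapsto u(\zeta)(a)$. These vectors are holomorphic in $\zeta$, have dense span and reproduce the kernels. The mean value inequality on the ball of radius $1/(2\tau(\zeta))$ about $\zeta$ shows that they have moderate growth. ∎

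**Lemma 5.3.** *Let $[u,v]=(u,\Gamma v)$ be a bounded Hermitian form on a Hilbert space $\mathcal X$. The completion $\mathcal K$ of $\mathcal X/\ker\Gamma$ in the norm $(u,|\Gamma|u)^{1/2}$ is a Krein space. The map $\mathcal X\to\mathcal K$ is bounded and preserves the form. A bounded invertible operator $U$ on $\mathcal X$ that preserves the form induces an operator on $\mathcal K$ of norm at most $(\|U\|\|U^{-1}\|)^{1/2}$.*

*Proof.* For the first claims take $J=\operatorname{sign}\Gamma$. For the last, $\Gamma U=(U^*)^{-1}\Gamma$ gives
$$(U^*|\Gamma|U)^2\le\|U\|^2\,U^*\Gamma^2U\le\|U\|^2\|U^{-1}\|^2\,\Gamma^2.$$
The square root is operator monotone, so $U^*|\Gamma|U\le\|U\|\|U^{-1}\|\,|\Gamma|$. ∎

*Proof of (b)⇒(a).* Apply Lemma 5.2 to $\{K\}$, and then Lemma 5.3. We obtain a Krein space with vectors $\Theta(\alpha)$ that have dense span, are holomorphic of moderate growth, and satisfy
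$$\langle\Theta(\beta)|\Theta(\alpha)\rangle=K(\beta,\alpha).\tag{5.5}$$
The rest of the proof uses only these properties.

Consider the ordered tube $\zeta_1\in\mathfrak T$, $\zeta_{j+1}-\zeta_j\in\mathfrak T$. On it, $\Theta(a,\zeta)/\rho_A(\zeta)$ is holomorphic. By the lower bound on $|\xi^2|$ in the proof of Lemma 5.1, its norm is bounded by a power of $1+|\zeta|$ plus the inverse distance to the boundary. It therefore has a tempered boundary value $\Phi_n$, which determines it. This is the standard boundary value theorem [SW, Chapter 2], whose proof applies unchanged to Hilbert space valued functions.

By (5.1) and (5.5), the scalar products of the $\Phi_n$ are those required in Definition 2.2. A vector orthogonal to all $\Phi_n$ is orthogonal to all $\Theta(\alpha)$, so the $\Phi_n$ have dense span. It follows that $\Phi_n$ does not depend on the choice of $k$ in $A=(k,n)$. ∎

*The embedding of $V$.* Take any Krein realization. The distribution $\rho_A\Phi_n$ is $\mathbb Z_2$-symmetric, since its scalar products with $\mathcal D$ are. By the spectral condition, its last momentum lies in $\overline V_+$. By symmetry, so does every momentum. Hence $\rho_A\Phi_n$ is the boundary value of a holomorphic function $\Theta(a,\zeta)$ on $\mathfrak T^n$, and (5.5) holds.

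Fix $\zeta_0\in\mathfrak T$. Send each coefficient of $\Psi(a,y)$ to the corresponding Taylor coefficient of $\Theta(a,\cdot)$ at $(\zeta_0,\dots,\zeta_0)$, and denote this assignment by $v\mapsto v[\zeta_0]$. By (3.3) and translation invariance,
$$\langle\Theta(\beta)|v[\zeta_0]\rangle=\overline{\rho_B(\eta)}\;v(b_m^+,\bar\eta_m-\zeta_0;\dots;b_1^+,\bar\eta_1-\zeta_0).\tag{5.6}$$
So the assignment is a well defined, injective linear map $V\to\mathcal K$. A vector orthogonal to its image is orthogonal to all $\Theta(\alpha)$ by analyticity, so the image is dense. This completes the proof of Theorem 2.1. ∎

## 6. Globally Conformal Invariant Theories

Let $G=Spin_0(D,2)$ and $G_{\mathbb C}=Spin(D+2,\mathbb C)$, with Lie algebra $\mathfrak c$. Denote the translations by $t_x$, the stabilizer of $x=0$ by $G_{\mathbb C,0}$, and its Lie algebra by $\mathfrak c_0$.

Following [N], suppose that $F$ carries an even representation $\pi_0$ of $G_{\mathbb C,0}$ for which each $F^{(k)}$ is an algebraic submodule. Put
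$$\pi_x(g)=\pi_0(t_{gx}^{-1}\,g\,t_x),$$
and assume $(\pi_x(g)a)^+=\pi_{\bar x}(g)a^+$ for $g\in G$. A Huygens functional is **GCI** if the $R_n$ are invariant under
$$(a_i,x_i)\mapsto(\pi_{x_i}(g)a_i,\,gx_i),\qquad g\in G_{\mathbb C}.$$
By [NT, Theorem 3.1], these are exactly the GCI Wightman functionals with ordinary spacelike locality.

For $X\in\mathfrak c$ write $e^{-\operatorname{ad}x\cdot T}X=X^\mu(x)T_\mu+X_0(x)$ with $X_0(x)\in\mathfrak c_0$. The infinitesimal form of the above substitution is
$$(D_XY)(a,x)=X^\mu(x)\partial_\mu Y(a,x)+Y(X_0(x)a,x).$$
A **conformal structure** on a tempered vertex algebra is an even action of $\mathfrak c$, extending the $T_\mu$, such that
$$X\mathbf 1=0,\qquad\varepsilon X=0,\qquad[X,Y(a,x)]=(D_XY)(a,x).\tag{6.1}$$
The last equation comprises the commutation relations of [N, Definition 7.1].

**Theorem 6.1.**

*(i) A GCI functional always satisfies (2.2). It has a Krein realization if and only if it satisfies (2.1).*

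*(ii) In Theorem 2.1, $W$ is GCI if and only if $V$ has a conformal structure extending the action of $\mathfrak c_0$ on $F$.*

*(iii) Let $V$ be a conformal vertex algebra with Hermitian structure in the sense of [N, Definitions 7.1 and 8.1], of countable dimension and arbitrary signature, with $\langle\mathbf 1|\mathbf 1\rangle=1$. Then $V$ is tempered, with $\varepsilon=\langle\mathbf 1|\cdot\rangle$. Its correlation functions define a GCI QFT in a Krein space.*

*Proof.* (i) Let $j\in G_{\mathbb C}$ be a Weyl inversion, $jx=\sigma x/x^2$ with $\sigma$ a reflection. For null $\nu\neq0$ and generic points, as $t\to\infty$,
$$j(x_1+t\nu)\to\frac{\sigma\nu}{2\,\nu\cdot x_1},\qquad\big(j(x_1+t\nu)-jx_l\big)^2\to\frac{\nu\cdot x_{1l}}{(\nu\cdot x_1)\,x_l^2}\ne0.$$
Invariance under $j$ thus gives $R_n(a_1,x_1+t\nu;\dots)=O(|\pi_{x_1+t\nu}(j)a_1|)$. The degree of the rational function $\pi_x(j)a_1$ depends only on $a_1$. This proves (2.2), and Theorem 2.1 gives the second statement.

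(ii) The relations (6.1) imply $\sum_iD_X^{(i)}R_n=0$, where $D_X^{(i)}$ acts on the $i$-th argument. This gives GCI, because $G_{\mathbb C}$ is connected.

Conversely, let $W$ be GCI. The algebra $\mathfrak c$ acts on all families of rational functions by $Xv=-\sum_iD_X^{(i)}v$. Then $X\mathbf 1=0$ and $\varepsilon X=0$, and (3.2) gives the commutation relation for $a\in F$. Consequently $V$ is invariant, and the action of $\mathfrak c_0$ extends the given one on $F$.

For general $a\in V$ consider the field $[X,Y(a,x)]-(D_XY)(a,x)$. By the Jacobi identity it is local to the generating fields, and by (F1) it is local to all fields. It annihilates $\mathbf 1$, since
$$Xe^{x\cdot T}a=e^{x\cdot T}\big(X^\mu(x)T_\mu+X_0(x)\big)a.$$
So it vanishes by (F2).

(iii) Take $F=V$. The following facts are established in [N, Sects. 7 and 8] without positivity.

- The cocycle $\pi$ is rational and compatible with $+$, and $V$ is a union of finite dimensional invariant subspaces.
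- Matrix elements of products of fields are rational, and the vacuum correlation functions $R_n$ are GCI (Proposition 8.1).
- The adjoint of $Y(a^+,x)$ is $Y(\pi_{\bar x}(j)a,j\bar x)$, for a Weyl inversion $j$ (Remark 8.1).

Applying the adjoint formula $n$ times and then invariance under $j$ shows that the $R_n$ are Hermitian. Locality gives (2.1), and (i) gives (2.2).

If $\varepsilon(Y(a,x)v)=0$ for all $a$, the adjoint formula gives $\langle Y(a,y)\mathbf 1|v\rangle=0$ for all $a$. Setting $y=0$ yields $v=0$. Hence the map sending $v$ to its family of correlation functions is an isomorphism onto the tempered vertex algebra of Sect. 3. Theorem 2.1 now applies. ∎

**Remark 6.1.** For positive $W$, condition (a) is the Wightman reconstruction theorem. By (iii) and uniqueness, $V$ is then the algebra constructed in [N, Sect. 9]. In general we need neither positivity of the conformal energy nor uniqueness of the invariant vector.

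## 7. Bounded Action of the Conformal Group

Let $W$ be GCI and satisfy (2.1). The group $G$ preserves $\mathfrak T$ and acts on the pairs $\alpha=(a,\zeta)$ by
$$g\alpha=(\Pi(g,\zeta)a,\,g\zeta),\qquad\Pi(g,\zeta)=\frac{\rho_A(\zeta)}{\rho_A(g\zeta)}\,\pi_{\zeta_1}(g)\otimes\dots\otimes\pi_{\zeta_n}(g).$$
The cocycle $\Pi$ is regular on $G\times\mathfrak T^n$, and GCI gives $K(g\beta,g\alpha)=K(\beta,\alpha)$. The covariance law of [N, Sect. 9.2] takes the form
$$U(g)\Theta(\alpha)=\Theta(g\alpha).\tag{7.1}$$

Use light cone coordinates $x^\pm=x^0\pm x^1$ and $x^\perp$. For $\lambda_\pm>0$ put
$$h_\lambda=\lambda_+^{L_+}\lambda_-^{L_-}:\quad(x^+,x^-,x^\perp)\mapsto\big(\lambda_+x^+,\ \lambda_-x^-,\ \sqrt{\lambda_+\lambda_-}\,x^\perp\big).$$
Thus $2L_\pm$ are the sum and difference of the generators of dilations and of boosts. The operator $\Pi(h_\lambda)$ does not depend on $\zeta$ and is diagonalizable. Integrating (6.1) gives
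$$h_\lambda\Psi(a,y)=\Psi(\Pi(h_\lambda)a,\,h_\lambda y).\tag{7.2}$$
So $V$ is spanned by joint eigenvectors of $L_\pm$, with real eigenvalues. The eigenvalues of $2L_\pm$ are the **twists** of $V$. For a symmetric traceless tensor of dimension $\Delta$ and rank $l$, the smallest twist is $\Delta-l$.

**Theorem 7.1.** *There is a Krein realization of $W$ in which (7.1) defines a strongly continuous representation of $G$ by bounded operators if and only if the twists of $V$ are bounded below.*

We need some facts about $G$. The stabilizer $S$ of $ie$ is a maximal compact subgroup, and every $g\in G$ is a product $s\,h_\lambda\,s'$ with $s,s'\in S$ and $0<\lambda_\pm\le1$. Let $\|g\|$ be the $S$-bi-invariant operator norm on $\mathbb R^{D+2}$. Then $\|g^{-1}\|=\|g\|$, and $\|h_\lambda\|=(\lambda_+\lambda_-)^{-1/2}$ for these $\lambda$. Also $\int_G\|g\|^{-c}dg<\infty$ for large $c$.

For bounded $\|g\|$, the functions $\tau(g\zeta)$ and $|\Pi(g,\zeta)|$ have moderate growth, uniformly in $g$. Indeed, their supremum over the compact set $\{\|g\|\le R,\ \tau(\zeta)\le t\}$ is a finite semialgebraic function of $t$, and hence polynomially bounded.

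Put $q(\zeta)=(\zeta+ie)^2$. For fixed $A$, take the Taylor coefficients of $K(\beta,\alpha)$ with respect to $\bar\eta$ at $\eta_1=\dots=\eta_m=ie$, for all $B$ and $b$. Let $\mathcal M_A$ be the space of functions of $\alpha$ that they span. By (5.2), each $f\in\mathcal M_A$ has the form
$$f(a,\zeta)=\frac{p(a,\zeta)}{\prod_iq(\zeta_i)^L},\qquad\deg_{\zeta_i}f\le d_A,\tag{7.3}$$
with $p$ a polynomial.

**Lemma 7.2.** *Suppose all twists are at least $-\kappa$, where $\kappa\ge0$. For every $f\in\mathcal M_A$ there are $C$ and $r$ such that*
$$|f(g\alpha)|\le C\,|a|\,\|g\|^\kappa\,\tau(\zeta)^r\qquad(g\in G).$$

*Proof.* For $s\in S$ we have $K(\beta,s\alpha)=K(s^{-1}\beta,\alpha)$, and $s$ fixes $ie$. So the functions $f(s\,\cdot)$ stay in a bounded subset of a finite dimensional subspace of $\mathcal M_A$. Together with the moderate growth just noted, this reduces the claim to $g=h_\lambda$ with $\lambda_\pm\le1$. We may also take $a$ to be a joint eigenvector of the $\Pi(h_\lambda)$.

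The function (7.3) is regular at $\zeta=0$. By (3.3), its Taylor series there is obtained by applying a linear functional on $V$ to $\Psi(a,\zeta)$. By (7.2), the Taylor series of $f(h_\lambda\alpha)$ therefore contains only monomials $\lambda_+^{u_+}\lambda_-^{u_-}$ with $u_\pm\ge-\kappa/2$.

This property persists after multiplication by $\prod_iq(h_\lambda\zeta_i)^L$, which contains no negative powers of $\lambda_\pm$. The product is the polynomial $p(h_\lambda\alpha)$. Hence
$$|p(h_\lambda\alpha)|\le C|a|\,(\lambda_+\lambda_-)^{-\kappa/2}(1+|\zeta|)^r.$$
Finally, $|q|$ is bounded below on $\mathfrak T$ by Lemma 5.1. ∎

The exponent $r$ here depends on $f$. The next lemma removes that dependence.

**Lemma 7.3.** *For each $A$ there are finitely many $f_1,\dots,f_l\in\mathcal M_A$ such that, for every $B$ and $b\in E_B$,*
$$K(\beta,\alpha)=\sum_{u=1}^lc_u(\eta,\zeta)\,f_u(\alpha),\qquad\sup_{\zeta\in\mathfrak T^n}|c_u(\eta,\zeta)|\le C\,\tau(\eta)^s.$$
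*The $c_u$ are scalar functions independent of $a$. They and the constants $C,s$ may depend on $A$, $B$ and $b$.*

*Proof.* Let $\mathcal R$ be the algebra generated by the functions $1/q(\zeta_i)$, $\zeta_i^\mu/q(\zeta_i)$ and $\zeta_i^2/q(\zeta_i)$. It is Noetherian, and its elements are bounded on $\mathfrak T^n$ by Lemma 5.1. By (7.3) and Lemma 1.1,
$$\mathcal M_A\subset\prod_iq(\zeta_i)^{d_A}\,\big(\mathcal R\otimes E_A^*\big).$$
The $\mathcal R$-module generated by $\mathcal M_A$ is therefore generated by finitely many $f_u\in\mathcal M_A$.

With $N$ as in (5.2), put
$$Q=\prod_{i,j}\left(\frac{(\zeta_i-\bar\eta_j)^2}{q(\zeta_i)}\right)^{N}\in\mathcal R[\bar\eta].$$
The product $QK$ is a polynomial in $\bar\eta$. By the Leibniz rule, its Taylor coefficients at $\eta_1=\dots=\eta_m=ie$ lie in the above module. So $QK=\sum_up_uf_u$ with $p_u\in\mathcal R[\bar\eta]$. Take $c_u=p_u/Q$. Lemma 5.1 bounds $|Q|^{-1}$ by a power of $\tau(\eta)$, uniformly in $\zeta$. ∎

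*Proof of Theorem 7.1.* Suppose first that all twists are at least $-\kappa$, with $\kappa\ge0$. Apply Lemma 7.3 at the point $g\alpha$, with $b$ running over a basis of $E_B$, and apply Lemma 7.2 to each $f_u$. This gives
$$|K(\beta,g\alpha)|\le C_{AB}\,|a||b|\,\|g\|^\kappa\,\tau(\zeta)^{r_A}\,\tau(\eta)^{s_{AB}},\tag{7.4}$$
with $r_A$ independent of $B$. The kernels $\|g\|^{-\kappa}K(\beta,g\alpha)$ form a set stable under adjoints, which correspond to $g\mapsto g^{-1}$. Lemma 5.2 provides $\mathcal X$, $\delta$ and forms $\mathsf B_g$ on $\mathcal X$ with
$$\mathsf B_g(\delta(\beta),\delta(\alpha))=K(\beta,g\alpha),\qquad\|\mathsf B_g\|\le\|g\|^\kappa.$$
By density, these forms depend weakly continuously on $g$.

On $\mathcal Y=L^2(G,\|g\|^{2\kappa+c}dg;\mathcal X)$ define
$$[u,u']=\iint\mathsf B_{g^{-1}g'}\big(u(g),u'(g')\big)\,dg\,dg'.$$
This Hermitian form is bounded, by $\|g^{-1}g'\|\le\|g\|\|g'\|$ and the Cauchy–Schwarz inequality. The left translations $\Lambda(h)$ preserve it and form a strongly continuous representation by bounded operators.

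Choose a real $\chi\in C_c(G)$ with integral $1$, and put
$$\delta'(\alpha)(g)=\chi(g)\,\delta(g^{-1}\alpha).$$
These vectors of $\mathcal Y$ are holomorphic of moderate growth. The invariance of $K$ gives
$$[\Lambda(h)\delta'(\beta),\Lambda(h')\delta'(\alpha)]=K(h\beta,h'\alpha).$$
Let $\mathcal Y_0$ be the closed span of the vectors $\Lambda(h)\delta'(\alpha)$. The last formula shows that $\Lambda(h)\delta'(\alpha)-\delta'(h\alpha)$ is orthogonal to $\mathcal Y_0$ with respect to $[\,\cdot,\cdot\,]$.

Apply Lemma 5.3 to $\mathcal Y_0$. The images $\Theta(\alpha)$ of the $\delta'(\alpha)$ have dense span and satisfy (5.5), so they give a Krein realization as in Sect. 5. The representation $\Lambda$ induces a locally bounded representation $U$ satisfying (7.1). It is strongly continuous on a dense subspace, and hence everywhere.

Conversely, suppose such a $U$ exists. Take $\lambda_-=1$. A strongly continuous one-parameter group is exponentially bounded, so $\|U(h_\lambda)\|\le C\lambda_+^{-\kappa}$ for $\lambda_+\le1$ and some $\kappa$. Let $v\neq0$ satisfy $L_+v=uv$. By (7.1) and (7.2),
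$$U(h_\lambda)\,v[ie]=\lambda_+^{u}\,v[h_\lambda(ie)].$$
As $\lambda_+\to0$, the point $h_\lambda(ie)$ converges in $\overline{\mathfrak T}$. By (5.6), $\langle\Theta(\beta)|v[h_\lambda(ie)]\rangle$ then has a nonzero limit for a suitable $\beta$. Hence $u\ge-\kappa$. The same argument applies to $L_-$. ∎

**Remark 7.1.** A chiral theory is the case $D=2$ with fields independent of $x^-$. Then $L_-=0$ and $L_+=L_0$. If $L_0\ge0$, Theorem 7.1 gives a Krein space on which the Möbius group acts by bounded operators, whatever the signature of the invariant form.

## 8. Examples

**Example 8.1** *(a GCI functional with no vertex algebra).* For four points put
$$s=x_{12}^2x_{34}^2,\qquad t=x_{14}^2x_{23}^2,\qquad u=x_{13}^2x_{24}^2,\qquad Z=\frac{(s+t-u)^2}{st}.$$
The function $Z$ is conformally invariant. Define truncated functions by $R_1^T=R_3^T=0$, $R_2^T=(x_{12}^2)^{-2}$ and
$$R_n^T=\sum_{\sigma\in S_n}\frac{Z(x_{\sigma1},x_{\sigma2},x_{\sigma3},x_{\sigma4})^n}{x^2_{\sigma1,\sigma2}\,x^2_{\sigma2,\sigma3}\cdots x^2_{\sigma n,\sigma1}}\qquad(n\ge4).$$
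Let $R_n$ be the sum, over all partitions of the points, of the products of truncated functions. This is a GCI functional of one Hermitian scalar field of dimension $2$.

Its conformal energy is nonnegative, and the vacuum is its only state of energy zero. To see this, take generic Euclidean points and multiply those with index in a subset $I$ by $\lambda\to0$. Ptolemy's inequalities give $0\le Z\le4$. So each term of $\lambda^{2|I|}R_n$ is $O(\lambda^E)$, where $E$ counts the factors in the cyclic denominators that join $I$ to its complement. Therefore
$$\lambda^{2|I|}R_n=R_{|I|}(x_I)\,R_{n-|I|}(x_{I^c})+O(\lambda^2).$$

Now take
$$x_1=0,\qquad x_2=(1,1+\epsilon,0,\dots),\qquad x_j=(0,r_j,0,\dots),\qquad2<r_3<r_4<\cdots.$$
For small $\epsilon>0$ all intervals are positive, so all terms of $R_n$ are nonnegative. As $\epsilon\to0$, only $x_{12}^2$ tends to zero, and $t-u\to2r_3r_4(r_3-r_4)\ne0$. The term $\sigma=\mathrm{id}$ of $R_n^T$ then shows that $R_n$ has a pole of order at least $n+1$ on $x_{12}^2=0$.

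Thus (2.1) fails. The functional has no Krein realization, and it comes from no vertex algebra, since locality would bound the poles. If $Z^n$ is replaced by $Z$, then (2.1) holds and Theorem 6.1 gives a non-Gaussian theory in a Krein space.

**Example 8.2** *(the growth bound is needed without GCI).* The polynomials $R_n=\sum_{i<j}(x_{ij}^2)^n$, $n\ge1$, together with $R_0=1$, define a Poincaré invariant Huygens functional without poles. Since $\deg_{x_1}R_n=n$ for $n\ge2$, it has no Krein realization.

**Example 8.3** *(positive energy does not bound the twist).* Take the Gaussian GCI theory of a symmetric traceless tensor of rank $2$ and dimension $1$. It satisfies (2.1) and has nonnegative conformal energy. One component of the field has twist $-1$, and its $n$-th Wick power is a nonzero element of $V$ of twist $-n$. This theory has Krein realizations, but the conformal group acts boundedly in none of them.

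## 9. Outlook

For a model with rational correlation functions, Theorem 2.1 reduces the construction of a Krein space to the two bounds (2.1) and (2.2). Under GCI only the first has to be checked. It would be interesting to do this for the twistorial theories of [Co].

The correspondence determines the Wightman functions, the domain $\mathcal D$ and the algebra $V$. We do not claim that it determines the completion $\mathcal K$, whose construction involves choices of weights. We have also treated only the vacuum sector. Finding a criterion for modules with an indefinite invariant form remains to be done.

## References

[AGW] S. Albeverio, H. Gottschalk, J.-L. Wu, Models of local relativistic quantum fields with indefinite metric (in all dimensions), Commun. Math. Phys. 184 (1997) 509–531.

[BK] J. Bernstein, B. Krötz, Smooth Fréchet globalizations of Harish-Chandra modules, Israel J. Math. 199 (2014) 45–111.

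[CG] T. Constantinescu, A. Gheondea, Representations of Hermitian kernels by means of Krein spaces, Publ. RIMS 33 (1997) 917–951.

[Co] K. Costello, Quantizing local holomorphic field theories on twistor space, arXiv:2111.08879.

[CRTT] S. Carpi, C. Raymond, Y. Tanimoto, J. E. Tener, Non-unitary Wightman CFTs and non-unitary vertex algebras, arXiv:2409.08454.

[GG] M. R. Gaberdiel, P. Goddard, Axiomatic conformal field theory, Commun. Math. Phys. 209 (2000) 549–594.

[Ho] G. Hofmann, On GNS representations on inner product spaces I, Commun. Math. Phys. 191 (1998) 299–323.

[MS] G. Morchio, F. Strocchi, Infrared singularities, vacuum structure and pure phases in local quantum field theory, Ann. Inst. H. Poincaré A 33 (1980) 251–282.

[N] N. M. Nikolov, Vertex algebras in higher dimensions and globally conformal invariant quantum field theory, Commun. Math. Phys. 253 (2005) 283–322.

[NRT] N. M. Nikolov, K.-H. Rehren, I. Todorov, Harmonic bilocal fields generated by globally conformal invariant scalar fields, arXiv:0704.1960.

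[NT] N. M. Nikolov, I. T. Todorov, Rationality of conformally invariant local correlation functions on compactified Minkowski space, Commun. Math. Phys. 218 (2001) 417–436.

[RTT] C. Raymond, Y. Tanimoto, J. E. Tener, Unitary vertex algebras and Wightman conformal field theories, arXiv:2203.10795.

[St] Ya. S. Stanev, Correlation functions of conserved currents in four dimensional conformal field theory with higher spin symmetry, arXiv:1312.1467.

[SW] R. F. Streater, A. S. Wightman, *PCT, Spin and Statistics, and All That*, Benjamin, New York, 1964.
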